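\documentclass{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Stochastic Area in Thin Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a divergence form diffusion, with symmetric, uniformly elliptic and merely measurable coefficient, to remain within distance $\eps$ of a Cameron--Martin path $h$. The distance may come from any norm, and no condition is put on the area. We prove that the rough path lift of the diffusion converges to the lift of $h$ in $\alpha$-H\"older metric for every $\alpha<1/2$. The conditional probability of a deviation $\delta$ has logarithm of exact order $-\delta^{\kappa}\eps^{2-\kappa}$, where $\kappa=\min(4,1/\alpha)$.

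This yields the conditional form of the Stroock--Varadhan support theorem for differential equations driven by such diffusions. For subelliptic coefficients which depend on the area the statement is false. It becomes true, again with a sharp rate, if the whole lifted path is conditioned.
\end{abstract}

\section{Introduction}

Consider the equation $dY=V(Y)\,dX$ along sufficiently regular vector fields $V=(V_1,\dots,V_d)$ on $\R^e$. When $X$ is Brownian motion, Stroock and Varadhan \cite{SV} obtained the difficult half of their support theorem from a conditional statement: given that $X$ stays uniformly close to a smooth path $h$, the Stratonovich solution $Y$ is probably close to the solution driven by $h$. This is known as approximate continuity. Friz, Lyons and Stroock \cite{FLS} traced it to the driving signal, by showing that the conditioned Brownian motion and its area converge in rough path metric. Conditional estimates for the H\"older norm of Brownian motion itself go back to \cite{BGL}.

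Now take for $X$ the diffusion with generator $\sum_{i,j}\partial_i(a^{ij}\partial_j\,\cdot)$, where $a$ is symmetric, uniformly elliptic and measurable. In general $X$ is not a semimartingale, but it has a stochastic area $A$ \cite{LS,BHL,Le}, so the equation can be solved as a rough differential equation (RDE) \cite{Ly}. Friz and Victoir \cite{FV08} constructed $\X=(X,A)$ from a subelliptic Dirichlet form, which also allows $a$ to depend on the area. They proved a support theorem in $\alpha$-H\"older topology for $\alpha<1/6$. The range became $\alpha<1/4$ in \cite{FV10}, and Chevyrev and Ogrodnik \cite{CO} reached all $\alpha<1/2$.

These theorems say that H\"older balls have positive probability. Approximate continuity is stronger, and according to \cite[Section 8]{FV08} it was through conditional statements that Lyons conjectured the support theorem for $\X$. The only conditional result we know for measurable $a$ is that of \cite[Section 8.2]{FV08}, also in \cite{FV10}. It treats $h=0$, and its conditioning already forces the area to be small. As pointed out at the end of \cite[Section 2]{CO}, the argument needs the same eigenvalue in the upper and lower bounds for the probability of a tube, which is what obstructs $h\neq0$.

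We prove approximate continuity and find its speed. Let $\h$ be the lift of a Cameron--Martin path $h$, let $|\cdot|_*$ be any norm on $\R^d$, and let $0\le\alpha<1/2$. Theorem \ref{main} states that for every $\delta>0$ and all small $\eps$, uniformly in $a$,
\begin{equation}\label{intro}
-\log\PP\Big(d_{\alpha}(\X,\h)>\delta\ \Big|\ \sup_{t\le1}|X_t-h_t|_*<\eps\Big)\asymp\delta^{\kappa}\eps^{2-\kappa},\qquad\kappa=\min(4,1/\alpha).
\end{equation}
The implied constants do not depend on $h$ or $\delta$; we do not identify them. For $\alpha>1/4$ a deviation of optimal order is produced by one fast crossing of the tube, and for $\alpha\le1/4$ by a slow accumulation of area. The theorem covers every $\h$ with increments $o(|t-s|^{1/2})$. Approximate continuity can fail for $1/2$-H\"older $h$, and it can fail for smooth $a$ depending on the area. For area-dependent $a$, Theorem \ref{lifted} gives the sharp estimate under conditioning of the lifted path. That theorem implies the support theorem of \cite{CO}.

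There are two main ingredients. The first is that, on time intervals of length $\eps^2$, the conditioned process is dominated by the free one. This rests on a comparison of survival rates near and away from the boundary, of the kind used for quasi-stationary distributions by Champagnat and Villemonais \cite{CV}. The second is Davies' method of exponential weights \cite{Da}, applied to the area coordinate. It bounds exponential moments of the area while retaining the principal eigenvalue of each cross-section of the tube. These eigenvalues then cancel against a lower bound for the probability of the tube.

Section 2 recalls the heat kernel estimates we use. Section 3 proves the domination and Theorem \ref{lifted}. Section 4 estimates the area in a tube, from above and from below. Section 5 deduces (\ref{intro}) and its consequence for RDEs. Section 6 contains the two counterexamples.

\begin{notation}
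Let $d\ge2$. The free nilpotent group of step $N\ge1$ over $\R^d$ is written $g^N$, with product $*$, unit $0$, dilations $\mathrm{dil}_r$ and Haar measure $dx$. For $N\ge2$ it carries the Carnot--Carath\'eodory norm and the distance $d(x,y)=\|x^{-1}*y\|$. On $g^1=\R^d$ the distance comes from a fixed norm $|\cdot|_*$, while $|\cdot|$ is Euclidean. These spaces are geodesic, and the open ball $B(z,r)$ has volume proportional to $r^\nu$, where $\nu$ is the homogeneous dimension. Points of $g^2=\R^d\oplus so(d)$ are written $x=(x^1,x^2)$, and
\[
x*y=\big(x^1+y^1,\ x^2+y^2+\tfrac12[x^1,y^1]\big),\qquad[x^1,y^1]=x^1\otimes y^1-y^1\otimes x^1,\qquad\|x\|\asymp|x^1|+|x^2|^{1/2}.
\]
Increments are $\mathbf x_{s,t}=\mathbf x_s^{-1}*\mathbf x_t$, also written $\mathbf x_I$ for $I=[s,t]$. For paths on $[0,1]$,
\[
d_\alpha(\mathbf x,\mathbf y)=\sup_{s<t}\frac{d(\mathbf x_{s,t},\mathbf y_{s,t})}{(t-s)^\alpha},\qquad d_\infty(\mathbf x,\mathbf y)=\sup_td(\mathbf x_t,\mathbf y_t).
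\]
Let $\Xi^N(\Lambda)$ be the set of measurable maps from $g^N$ to symmetric $d\times d$ matrices with spectrum in $[1/\Lambda,\Lambda]$. For $a\in\Xi^N(\Lambda)$, $\X$ is the diffusion of the form $\mathcal E(f,f)=\int\nabla f\cdot a\nabla f\,dx$. Here $\nabla=(U_1,\dots,U_d)$ consists of the generating left-invariant vector fields. On $g^2$, $U_i-\partial_i$ is the derivative in $x^2$ in the direction $\frac12[x^1,e_i]$. We write $\PP_{s,x}$ for the law of $\X$ started from $x$ at time $s$, and $\PP=\PP_{0,0}$. Other starting points reduce to $0$ by translation.

We regard $\Xi^1(\Lambda)$ as the subset of $\Xi^2(\Lambda)$ of coefficients depending only on $x^1$. On $g^2$ we write $\X_{s,t}=(X_{s,t},A_{s,t})$, and $A^{12}$ is the $(1,2)$ entry of $A$. For $a\in\Xi^1(\Lambda)$, $X$ is the diffusion on $\R^d$, and $A_{s,t}$ is a function of the increments of $X$ on $[s,t]$ by the Wong--Zakai theorem \cite[Section 5.2.2]{FV08}.

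Let $\mathcal K$ be the class of paths $\h:[0,1]\to g^2$ with $\h_0=0$ and $\|\h_{s,t}\|=o(|t-s|^{1/2})$, uniformly as $t-s\to0$. We write $\h_{s,t}=(h_{s,t},A^{\h}_{s,t})$. The lift of a Cameron--Martin path lies in $\mathcal K$, because $\|\h_{s,t}\|^2\le(t-s)\int_s^t|\dot h|^2$. So does the Young lift of a $\beta$-H\"older path with $\beta>1/2$.

Positive constants $c,C$ may change from line to line. They depend only on $d,N,\Lambda,|\cdot|_*$, and on the parameters $\alpha$ and $K$ where these occur. Any other dependence is indicated.
\end{notation}

\section{Heat Kernel Estimates}

Let $p$ be the heat kernel of $\X$, and $p_B$ the kernel of the process killed on leaving $B$.

\begin{proposition}\label{heat}
Let $a\in\Xi^N(\Lambda)$.

\noindent\textrm{(I)} $p(t,x,y)\le Ct^{-\nu/2}\exp(-c\,d(x,y)^2/t)$. In particular $\PP_{s,x}(\|\X_{s,t}\|>r)\le Ce^{-cr^2/(t-s)}$.

\noindent\textrm{(II)} If $x,y\in B(z,r/4)$ and $0<t\le r^2$, then $p_{B(z,r)}(t,x,y)\ge cr^{-\nu}\exp(-Cr^2/t)$.

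\noindent\textrm{(III)} The processes $z*\X_t$ and $\mathrm{dil}_r\X_{t/r^2}$ are again associated with coefficients in $\Xi^N(\Lambda)$.
\end{proposition}

\begin{proof}
See \cite[Section 3]{FV08} and \cite[Chapter 16]{FV10}, which rest on \cite{St,SCS,Stu}. Part (II) is the lower bound for the killed kernel, applied along a geodesic from $x$ to $y$. Such a geodesic stays in $B(z,r/2)$.
\end{proof}

\begin{lemma}\label{follow}
Let $r\in(0,1]$, $\ell\in[1,2]$, and let $m\ge8r^{-2}$ be an integer. Suppose that the continuous path $\gamma:[0,\ell]\to g^N$ satisfies $d(\gamma_s,\gamma_t)\le r/16$ whenever $|t-s|\le\ell/m$. Then
\[
\PP_{0,\gamma_0}\big(d(\X_t,\gamma_t)<r\text{ for all }t\le\ell;\ \X_\ell\in dy\big)\ge e^{-Cm^2}1_{B(\gamma_\ell,r/16)}(y)\,dy.
\]
\end{lemma}

\begin{proof}
Put $t_i=i\ell/m$. Require $\X_{t_i}\in B(\gamma_{t_i},r/16)$, and require $\X$ to stay in $B(\gamma_{t_i},r/2)$ during $[t_i,t_{i+1}]$. By (II), each step has density at least $cr^{-\nu}e^{-Cm}$. Now integrate over the intermediate balls, each of which has volume $cr^\nu$.
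\end{proof}

\section{The Process in a Tube}

By (III), replacing $\X_t$ with $\mathrm{dil}_{1/\eps}\X_{\eps^2t}$ turns a tube of radius $\eps$ over $[0,1]$ into a tube of radius $1$ over $[0,T]$, where $T=\eps^{-2}$. Areas are multiplied by $T$, and $1/2$-H\"older constants are unchanged. We call this \emph{passing to unit scale}.

Accordingly, fix $a\in\Xi^N(\Lambda)$, $T\ge1$, $K\ge1$, and a path $\h:[0,T]\to g^N$, held constant after time $T$, such that
\begin{equation}\label{hK}
\h_0=0,\qquad d(\h_s,\h_t)\le K|t-s|^{1/2}\quad\text{for }|t-s|\le1.
\end{equation}
Write $B_t^r=B(\h_t,r)$, and let $\T_{s,t}$ be the event that $\X_u\in B_u^1$ for all $u\in[s,t]$. Set
\[
Z=\PP(\T_{0,T}),\qquad\QQ=\PP(\,\cdot\mid\T_{0,T}),\qquad q(s,t)=\inf_{x\in B_s^{1/2}}\PP_{s,x}\big(\T_{s,t};\ \X_t\in B_t^{1/2}\big).
\]
The Markov property gives $q(s,u)\ge q(s,t)q(t,u)$. The past and the future are described by
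\[
\mu_t(dy)=\PP(\T_{0,t};\ \X_t\in dy),\qquad v_t(x)=\PP_{t,x}(\T_{t,T}),
\]
with $v_t\equiv1$ for $t>T$. Let $|\mu_t|$ be the total mass of $\mu_t$, and let $\bar v_t=\sup v_t$. The first is nonincreasing in $t$ and the second is nondecreasing.

\subsection{Domination}

\begin{lemma}\label{connect}
For each $\eta\in(0,1/2]$ there is $c_\eta>0$ such that, whenever $1\le t-s\le2$ and $x\in B_s^{1-\eta}$,
\[
\PP_{s,x}(\T_{s,t};\ \X_t\in dy)\ge c_\eta1_{B_t^{1-\eta}}(y)\,dy.
\]
Moreover $q(s,t)\ge e^{-C(t-s)}$ for $t-s\ge1$, and $\mu_t(B_t^{1/2})\ge c$ for $t\le1$.
\end{lemma}

\begin{proof}
Given $y\in B_t^{1-\eta}$, let $(g_u)_{u\in[s,t]}$ run at constant speed along geodesics from $\h_s^{-1}*x$ to $0$, and then to $\h_t^{-1}*y$. Put $\gamma_u=\h_u*g_u$. This path joins $x$ to $y$, and $B(\gamma_u,\eta)\subset B_u^1$. Its increments are $g_u^{-1}*\h_{u,u'}*g_{u'}$. The group operations are uniformly continuous on bounded sets, so $\gamma$ has a modulus of continuity independent of $x,y,s,t$.

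Lemma \ref{follow} with $r=\eta$ gives the first inequality near each $y$, hence on the whole ball. Iteration gives the bound on $q$. The last claim is Lemma \ref{follow} with $\gamma=\h$, $\ell=1$ and $r=1/2$.
\end{proof}

\begin{proposition}\label{bulk}
For all $t\ge0$ we have $|\mu_t|\le C\mu_t(B_t^{1/2})$ and $\bar v_t\le C\inf_{B_t^{1/2}}v_t$.
\end{proposition}

\begin{proof}
Choose constants with $q(s,s+1)\ge c_0$ for all $s$ and $p(1,\cdot,\cdot)\le C_0$. Then fix $\eta\in(0,1/2]$ so small that the shell $B_s^1\setminus B_s^{1-\eta}$ has volume at most $c_0/(2C_0)$.

The first claim holds for $t<1$ by Lemma \ref{connect}. For $s\ge1$, the choice of $\eta$ gives
\[
|\mu_s|\le\mu_s(B_s^{1-\eta})+\tfrac12c_0|\mu_{s-1}|.
\]
Hence, for $t\ge1$ and $J=\lfloor t\rfloor$,
\[
|\mu_t|\le|\mu_{t-1}|\le\sum_{j=1}^{J-1}(c_0/2)^{j-1}\mu_{t-j}(B_{t-j}^{1-\eta})+(c_0/2)^{J-1}.
\]
On the other hand, Lemma \ref{connect} gives
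\[
\mu_t(B_t^{1/2})\ge c\,c_0^{j-1}\mu_{t-j}(B_{t-j}^{1-\eta}),\qquad\mu_t(B_t^{1/2})\ge c\,c_0^J.
\]
Summing a geometric series proves the first claim.

For the second claim we may assume $t\le T$. If $s+1\le T$, then
\[
\bar v_s\le C_0\int_{B_{s+1}^{1-\eta}}v_{s+1}+\tfrac12c_0\bar v_{s+1}.
\]
With $J=\lfloor T-t\rfloor$, this yields
\[
\bar v_t\le C_0\sum_{j=1}^J(c_0/2)^{j-1}\int_{B_{t+j}^{1-\eta}}v_{t+j}+(c_0/2)^J.
\]
For $x\in B_t^{1/2}$ we have $v_t(x)\ge c_0^{j-1}c_\eta\int_{B_{t+j}^{1-\eta}}v_{t+j}$ and $v_t(x)\ge c_0^{J+1}$. The same summation finishes the proof.
\end{proof}

\begin{corollary}\label{dom}
Let $0\le s<t\le T$ and $t'=\max(t,s+1)$. Let $F\ge0$ be a function of the path on $[s,t]$.

\noindent(i) If $t-s\le1$, then $\EE_\QQ[F]\le C\sup_x\EE_{s,x}[F]$.

\noindent(ii) If $s>0$, then
\[
\EE_\QQ[F]\le\frac{C(1+s^{-\nu/2})}{q(s,t')}\int_{B_s^1}\EE_{s,x}[F;\T_{s,t}]\,dx.
\]
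\end{corollary}

\begin{proof}
By the Markov property and Proposition \ref{bulk},
\[
Z\,\EE_\QQ[F]\le\bar v_{t'}\int\EE_{s,x}[F;\T_{s,t}]\,\mu_s(dx),
\]
\[
Z\ge\mu_s(B_s^{1/2})\,q(s,t')\inf_{B_{t'}^{1/2}}v_{t'}\ge c\,|\mu_s|\,q(s,t')\,\bar v_{t'}.
\]
Dividing gives (i). For (ii) it remains to bound the density of $\mu_s/|\mu_s|$ by $C(1+s^{-\nu/2})$. If $s\le1$, use (I) and $|\mu_s|\ge c$. If $s>1$, then $\mu_s$ has density at most $C_0|\mu_{s-1}|$, while $|\mu_s|\ge c_0\mu_{s-1}(B_{s-1}^{1/2})\ge c|\mu_{s-1}|$.
\end{proof}

\begin{lemma}\label{fast}
If $0<\ell\le(64K)^{-2}$, then $\QQ\big(d(\X_\ell,\h_\ell)\ge1/32\big)\ge e^{-C/\ell}$.
\end{lemma}

\begin{proof}
Choose $y$ with $d(0,y)=1/16$. By (II), with $\PP$-probability at least $e^{-C/\ell}$ the process stays in $B(0,1/2)$ up to time $\ell$ and ends in $B(y,1/64)$. On this event $\T_{0,\ell}$ holds and $1/32\le d(\X_\ell,\h_\ell)<1/2$. Finally, $Z\le\bar v_\ell\le C\inf_{B_\ell^{1/2}}v_\ell$.
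\end{proof}

\subsection{Conditioning the Lifted Path}

Call an interval $[j2^{-k},(j+1)2^{-k}]\subset[0,1]$ \emph{admissible} if $j\ge1$. An interval with dyadic endpoints in $(0,1]$ is a finite union of non-overlapping admissible intervals, at most two of each length. Hence, for a continuous path $\mathbf x$ and $\alpha>0$,
\begin{multline}\label{chain}
\|\mathbf x_I\|\le\delta|I|^\alpha\text{ for all admissible }I\text{ with }|I|\le\ell_0\\
\Longrightarrow\quad\|\mathbf x_{s,t}\|\le C\delta(t-s)^\alpha\text{ whenever }0\le t-s\le\ell_0.
\end{multline}

\begin{theorem}\label{lifted}
Let $N\ge2$, $\alpha\in(0,1/2)$ and $K\ge1$. There are $c,C$ such that, for every $\delta>0$ and all sufficiently small $\eps$,
\[
\exp\big(-C\delta^{1/\alpha}\eps^{2-1/\alpha}\big)\le\PP\big(d_\alpha(\X,\h)>\delta\ \big|\ d_\infty(\X,\h)<\eps\big)\le\exp\big(-c\delta^{1/\alpha}\eps^{2-1/\alpha}\big).
\]
This holds uniformly over $a\in\Xi^N(\Lambda)$ and paths $\h:[0,1]\to g^N$ satisfying (\ref{hK}).
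\end{theorem}

\begin{proof}
For the lower bound, define $t$ by $\eps/32=2\delta t^\alpha$. Then $\ell=t/\eps^2\to0$, and $1/\ell=C\delta^{1/\alpha}\eps^{2-1/\alpha}$. Apply Lemma \ref{fast} at unit scale.

For the upper bound, choose $\ell_0$ with $K\ell_0^{1/2-\alpha}\le\delta/2$. In the tube, $\|\X_I\|\le2\eps+\delta|I|^\alpha/2$ whenever $|I|\le\ell_0$. So the premise of (\ref{chain}) can fail only for $|I|<\ell_1:=(4\eps/\delta)^{1/\alpha}$. For small $\eps$ we have $\ell_1\le\eps^2$. By Corollary \ref{dom}(i) and (I), the conditional probability of failure is at most
\[
C\sum_{k:\,2^{-k}<\ell_1}2^k\exp\big(-c\delta^22^{k(1-2\alpha)}\big)\le C_\delta\exp\big(-\tfrac c2\delta^2\ell_1^{2\alpha-1}\big).
\]
Here $\delta^2\ell_1^{2\alpha-1}$ is a constant multiple of $\delta^{1/\alpha}\eps^{2-1/\alpha}$. Outside this event, $d(\X_{s,t},\h_{s,t})\le C\delta(t-s)^\alpha$ for $t-s\le\ell_0$.

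For $t-s>\ell_0$, write $\X_t=\h_t*z_t$ with $\|z_t\|<\eps$. Then $\h_{s,t}^{-1}*\X_{s,t}=\h_{s,t}^{-1}*z_s^{-1}*\h_{s,t}*z_t$ tends to $0$ uniformly as $\eps\to0$. Thus $d_\alpha(\X,\h)\le C\delta$ for small $\eps$. Replace $\delta$ by $\delta/C$ and absorb the factor $C_\delta$ into the exponential.
\end{proof}

The tube has probability at least $e^{-C/\eps^2}$ by Lemma \ref{connect}. So Theorem \ref{lifted} gives a positive lower bound for $\PP(d_\alpha(\X,\h)\le\delta)$, uniform over $a$ and over Cameron--Martin balls. This recovers \cite[Theorem 2.11]{CO}.

\section{Stochastic Area in a Tube}

Throughout this section $a\in\Xi^1(\Lambda)$, and we use Section 3 with $N=1$. Thus the tube has radius $1$ in the norm $|\cdot|_*$, is centred at a path $h$ in $\R^d$ satisfying (\ref{hK}), and constrains only $X$.

\subsection{The Strategy}

The area swept out around a point $z$ is
\[
W^z_{s,t}=A_{s,t}+\tfrac12[X_s-z,X_{s,t}].
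\]
It is additive over adjacent time intervals. Suppose that $X$ is confined to a fixed ball around $z$, with principal eigenvalue $\lambda$. We show that the weight $e^{\xi\cdot W^z}$ changes the decay rate $\lambda$ by at most $O(|\xi|^2)$. The symmetry of $a$ removes the term linear in $\xi$.

A slowly moving tube is nearly stationary on windows of large length $L$. Starting afresh in each window costs a constant factor, which is $O(1/L)$ per unit time in the exponent. Therefore an area of order $T$ is exponentially unlikely under $\QQ$.

\subsection{Eigenvalues and Exponential Weights}

Let $\lambda(z,r)$ be the first Dirichlet eigenvalue of $-\sum\partial_i(a^{ij}\partial_j\,\cdot)$ in $B(z,r)\subset\R^d$. Write $P_t^B$ for the semigroup killed outside $B$.

\begin{lemma}\label{eigen}
There are constants $\theta>0$ and $\eta_0\in(0,1/4]$ such that the following hold for all $z$ and all $\eta\in(0,1/4]$.

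\noindent(i) $\lambda(z,1-\eta)\le C$ and $\lambda(z,1-\eta)-\lambda(z,1+\eta)\le C\eta^\theta$.

\noindent(ii) With $B=B(z,1-\eta)$ and $B'=B(z,1-\eta-\eta_0)$, we have $\langle1_{B'},P_t^B1_{B'}\rangle\ge ce^{-\lambda(z,1-\eta)t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
For $3/4\le r\le5/4$, ellipticity gives $\lambda=\lambda(z,r)\le C$. The nonnegative $L^2$-normalised eigenfunction satisfies $\phi=e^\lambda P_1^{B(z,r)}\phi\le C$, by (I). Convex sets satisfy a uniform exterior cone condition. The global De Giorgi--Nash estimate \cite[Theorem 8.29]{GT}, for a bounded right-hand side and zero boundary values, therefore gives $\|\phi\|_{C^\theta}\le C$ on the closed ball.

Take $r=1+\eta$. Outside $B(z,1-\eta)$ we have $\phi\le b:=C\eta^\theta$. So $(\phi-2b)^+$ is compactly supported in $B(z,1-\eta)$. Its energy is at most $\lambda(z,1+\eta)$, and its $L^2$ norm is at least $1-Cb$. The Rayleigh principle gives (i) for small $\eta$. For the remaining $\eta$, (i) follows from $\lambda\le C$.

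Take $r=1-\eta$. Then $\int\phi\ge\int\phi^2/\sup\phi\ge c$. Since $\phi\le C$, we can fix $\eta_0$ so that $\int_{B'}\phi\ge c/2$. By the spectral theorem, $\langle1_{B'},P_t^B1_{B'}\rangle\ge e^{-\lambda t}\langle1_{B'},\phi\rangle^2$.
\end{proof}

\begin{lemma}\label{twist}
For $B=B(z,r)$ and $\xi\in so(d)$, define
\[
\mathcal R_tf(x)=\EE_{0,x}\big[e^{\xi\cdot W^z_{0,t}}f(X_t);\ X_u\in B\text{ for all }u\le t\big].
\]
Then
\[
\|\mathcal R_t\|_{L^2(\R^d)\to L^2(\R^d)}\le\exp\big(-\lambda(z,r)t+Cr^2|\xi|^2t\big).
\]
\end{lemma}

\begin{proof}
Translate so that $z=0$, and put $\lambda=\lambda(0,r)$. Consider the lifted process killed outside the cylinder $O=B\times so(d)\subset g^2$. Its semigroup $P_t^O$ belongs to the closure of $\mathcal E$ on $C_c^\infty(O)$, by \cite[Section 4.4]{FOT}.

We first show that
\begin{equation}\label{gap}
\mathcal E(f,f)\ge\lambda\|f\|_2^2,\qquad f\in C_c^\infty(O).
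\end{equation}
This is the usual diamagnetic argument. The function $F(x^1)=\|f(x^1,\cdot)\|_{L^2(so(d))}$ is Lipschitz and compactly supported in $B$. For fixed $x^1$, the field $U_i-\partial_i$ has constant coefficients in $x^2$. Hence
\[
F\partial_iF=\int f\,\partial_if\,dx^2=\int f\,U_if\,dx^2.
\]
Since $a$ does not depend on $x^2$, Cauchy--Schwarz gives $\nabla F\cdot a\nabla F\le\int\nabla f\cdot a\nabla f\,dx^2$ almost everywhere. Integrating in $x^1$ proves (\ref{gap}).

Next let $\psi(x)=\xi\cdot x^2$, so that $|\nabla\psi|\le Cr|\xi|$ on $O$. Choose smooth bounded truncations $\psi_j\to\psi$ with the same gradient bound. Put $f_t=e^{-\psi_j}P_t^O(e^{\psi_j}f)$. By the symmetry of $a$ and (\ref{gap}),
\begin{align*}
\tfrac12\tfrac d{dt}\|f_t\|_2^2&=-\mathcal E(e^{\psi_j}f_t,e^{-\psi_j}f_t)\\
&=-\mathcal E(f_t,f_t)+\int f_t^2\,\nabla\psi_j\cdot a\nabla\psi_j\\
&\le(-\lambda+Cr^2|\xi|^2)\|f_t\|_2^2.
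\end{align*}
By Fatou's lemma, $e^{-\psi}P_t^Oe^\psi$ has norm at most $\Gamma:=\exp(-\lambda t+Cr^2|\xi|^2t)$ on $L^2(O)$.

It remains to return to $\R^d$. The second coordinate of $\X$ changes by exactly $W=W^0_{0,t}$ during $[0,t]$. The law of $(X,W)$ does not depend on the initial second coordinate. Let $\chi_\rho$ be the indicator of the ball of radius $\rho$ in $so(d)$. For nonnegative $f,g\in L^2(B)$, test the last bound on $f\otimes\chi_\rho$ and $g\otimes\chi_\rho$. This gives
\[
\int_Bg(x)\,\EE_{0,x}\Big[e^{\xi\cdot W}f(X_t)\,\frac{\int\chi_\rho(w)\chi_\rho(w+W)\,dw}{\int\chi_\rho};\ X_u\in B\text{ for all }u\le t\Big]dx\le\Gamma\|f\|_2\|g\|_2.
\]
The quotient tends to $1$ as $\rho\to\infty$. Fatou's lemma and the positivity of $\mathcal R_t$ complete the proof.
\end{proof}

\subsection{Upper Bound}

Divide $[s,t]\subset[0,T]$, of length $\ell$, into $n$ windows $[t_k,t_{k+1}]$ of length $L=\ell/n$. Put $z_k=h_{t_k}$, and assume that for some $\eta\in(0,K]$,
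\begin{equation}\label{osc}
|h_u-z_k|_*\le\eta\qquad\text{for }u\in[t_k,t_{k+1}],\ 0\le k<n.
\end{equation}
Define the area of the inscribed polygon, and the sum of the local areas, by
\[
\Pi=\tfrac12\sum_{k<n}[z_k-z_0,z_{k+1}-z_k],\qquad M=\sum_{k<n}W^{z_k}_{t_k,t_{k+1}}.
\]
Let $y_k=X_{t_k}-z_k$. Additivity of $W^{z_0}$ and summation by parts give
\[
A_{s,t}-\Pi-M=\tfrac12[z_n-z_0,y_n]-\tfrac12\sum_{k<n}[z_{k+1}-z_k,y_{k+1}]-\tfrac12[y_0,X_{s,t}].
\]
Consequently
\begin{equation}\label{decomp}
|A_{s,t}-\Pi-M|\le Cn\qquad\text{on }\T_{s,t}.
\end{equation}

\begin{proposition}\label{upper}
Assume (\ref{osc}) and $s>0$. There is a constant $C_1$ such that, for $R\ge C_1n$,
\[
\QQ\big(|A_{s,t}-\Pi|>R\big)\le C(1+s^{-d/2})\exp\big(Cb\ell-cR^2/\ell\big).
\]
One can always take $b=1$. If $L\ge2$ and $\eta\le1/4$, one can take $b=L^{-1}+\eta^\theta$.
\end{proposition}

\begin{proof}
On $\T_{s,t}$, the process stays in $B(z_k,1+\eta)$ during the $k$th window. Apply Corollary \ref{dom}(ii), the Markov property, and Lemma \ref{twist} in each window. We obtain
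\begin{equation}\label{mgf}
\EE_\QQ\big[e^{\xi\cdot M}\big]\le\frac{C(1+s^{-d/2})}{q(s,t')}\exp\Big(-L\sum_{k<n}\lambda(z_k,1+\eta)+C|\xi|^2\ell\Big).
\end{equation}
In all cases $q(s,t')^{-1}\le Ce^{C\ell}$ by Lemma \ref{connect}, and the eigenvalues may be dropped.

Suppose now that $L\ge2$ and $\eta\le1/4$, so that $t'=t$. We claim that
\begin{equation}\label{window}
q(t_k,t_{k+1})\ge c\exp\big(-L\lambda(z_k,1-\eta)\big).
\end{equation}
Let $B$ and $B'$ be the balls of Lemma \ref{eigen}(ii), centred at $z_k$. Throughout the window, $B\subset B_u^1$ and $B'\subset B_u^{1-\eta_0}$. By Lemma \ref{connect}, the first unit of time takes the process from any point of $B_{t_k}^{1/2}$ to $B'$, within the tube, with density at least $c$. The last unit takes it from any point of $B'$ to $B_{t_{k+1}}^{1/2}$ with probability at least $c$. In between, keep it in $B$. Thus $q(t_k,t_{k+1})\ge c\langle1_{B'},P^B_{L-2}1_{B'}\rangle$, which gives (\ref{window}).

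Multiply (\ref{window}) over the $n=\ell/L$ windows and insert the result in (\ref{mgf}). By Lemma \ref{eigen}(i), the eigenvalues cancel up to $C\ell\eta^\theta$. In both cases, therefore,
\[
\EE_\QQ\big[e^{\xi\cdot M}\big]\le C(1+s^{-d/2})\exp\big(Cb\ell+C|\xi|^2\ell\big).
\]
By (\ref{decomp}), the event in the statement implies $|M|>R/2$ if $C_1$ is large. Apply the exponential Chebyshev inequality to each entry of $\pm M$, with $|\xi|$ a small multiple of $R/\ell$.
\end{proof}

The same estimates give the probability of the tube to leading order. The next statement is at the original scale.

\begin{corollary}\label{tube}
For $\h\in\mathcal K$, uniformly over $a\in\Xi^1(\Lambda)$,
\[
\log\PP\Big(\sup_{t\le1}|X_t-h_t|_*<\eps\Big)=-\int_0^1\lambda(h_t,\eps)\,dt+o(\eps^{-2}).
\]
\end{corollary}

\begin{proof}
Pass to unit scale, and fix $L_0\ge2$ and $\eta\le1/4$. For small $\eps$ we can divide $[0,T]$ into windows of length $L\in[L_0,2L_0]$ satisfying (\ref{osc}). The measure $\mu_L$ has density at most $C$. So (\ref{window}), and Lemma \ref{twist} with $\xi=0$, give
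\[
c^n\exp\Big(-L\sum_{k=0}^{n-1}\lambda(z_k,1-\eta)\Big)\le Z\le C\exp\Big(-L\sum_{k=1}^{n-1}\lambda(z_k,1+\eta)\Big).
\]
On the $k$th window, $\lambda(z_k,1+\eta)\le\lambda(h_u,1)\le\lambda(z_k,1-\eta)$. Hence
\[
\Big|\log Z+\int_0^T\lambda(h_u,1)\,du\Big|\le C\big(L_0+T/L_0+T\eta^\theta\big).
\]
Divide by $T$ and let $\eps\to0$. Then let $L_0\to\infty$ and $\eta\to0$.
\end{proof}

\subsection{Lower Bound}

\begin{proposition}\label{lower}
Let $n=\lfloor T\rfloor$. For every $\beta>0$ there is $T_0$, independent of $a$ and of the path $h$ satisfying (\ref{hK}), such that for $T\ge T_0$,
\[
\inf_{w\in\R}\QQ\big(|A^{12}_{0,n}-w|>\beta T\big)\ge\exp(-C\beta^2T).
\]
\end{proposition}

\begin{proof}
Put $\zeta_j=A^{12}_{j,j+1}$ and
\[
k_j(x;dy,d\zeta)=\PP_{j,x}(\T_{j,j+1};\ X_{j+1}\in dy,\ \zeta_j\in d\zeta).
\]
We claim that for $b\ge1$,
\begin{equation}\label{minor}
k_j(x;dy,d\zeta)\ge e^{-Cb^2}1_{B_j^{1/2}}(x)\,1_{B_{j+1}^{1/2}}(y)\,1_{[-b,b]}(\zeta)\,dy\,d\zeta.
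\end{equation}
To see this, translate so that $h_j=0$. Take $\Theta\in so(d)$ with $|\Theta^{12}|\le b$ and all other upper entries in $[-1,1]$. Let $g_u$ interpolate linearly from $x$ to $y-h_{j+1}$, and consider the path in $g^2$ given by
\[
\gamma_u=\Big(h_u+g_u,\ (u-j)\big(\Theta+\tfrac12[x,y]\big)\Big),\qquad j\le u\le j+1.
\]
It joins $(x,0)$ to $(x,0)*(y-x,\Theta)$. Over a time $\tau\le1$, its increments have norm at most $C(\tau^{1/4}+\sqrt{b\tau})$. Also $|g_u|_*<1/2$, so a tube of small constant radius around $\gamma$ projects into the tube around $h$. Apply Lemma \ref{follow} with $N=2$ and $m\le Cb$. The map $(y,\Theta)\mapsto\gamma_{j+1}$ preserves Lebesgue measure, so integrating out the other entries of $\Theta$ proves (\ref{minor}).

\emph{Small $\beta$.} We use the splitting technique of Nummelin \cite{Nu}. Write $k_j=k_j^1+k_j^0$, where $k_j^1$ is the right side of (\ref{minor}) with $b=1$. Under $\QQ$, the sequence $(X_{j+1},\zeta_j)_{j<n}$ has law $Z^{-1}\big(\prod_jk_j\big)v_n(X_n)$. Expanding the product realises this sequence together with marks $\sigma_j\in\{0,1\}$. Given the marks, the points $X_j$, and those $\zeta_j$ with $\sigma_j=0$, the remaining $\zeta_j$ are independent and uniform on $[-1,1]$.

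By Proposition \ref{bulk} and the bound $Z\le|\mu_j|\bar v_{j+1}$,
\[
\QQ(\sigma_j=1)\ge cZ^{-1}\mu_j(B_j^{1/2})\inf_{B_{j+1}^{1/2}}v_{j+1}\ge c_1>0.
\]
Thus $H=\sum_j\sigma_j\le n$ satisfies $\QQ(H\ge c_1n/2)\ge c_1/2$.

Now $A^{12}_{0,n}$ equals $\sum_j\zeta_j$ plus a function of the points $X_j$. Under the conditioning above, $A^{12}_{0,n}-w$ is therefore a constant plus a sum $\Sigma_H$ of $H$ independent uniform variables. By symmetry of $\Sigma_H$, its modulus exceeds $\beta T$ with probability at least $\mathrm{Prob}(\Sigma_H>\beta T)$. If $H\ge c_1n/2$, then $\beta T\le(4\beta/c_1)H$. The Cram\'er rate function of the uniform law is at most $Cx^2$ on $[0,1/2]$. So Cram\'er's theorem proves the claim for $\beta\le\beta_0:=c_1/8$.

\emph{Large $\beta$.} Let $\beta>\beta_0$, and take $b=C_2\beta$ with $C_2$ a large constant. By (\ref{minor}) and Lemma \ref{connect}, the event
\[
X_{j+1}\in B_{j+1}^{1/2}\quad\text{and}\quad\zeta_j\in[b-1,b]\qquad\text{for all }j<n
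\]
has $\QQ$-probability at least $e^{-Cb^2n}$. In the tube, $|W^{h_j}_{j,j+1}-A_{j,j+1}|\le C$. So (\ref{decomp}) with $L=1$ shows that on this event
\[
A^{12}_{0,n}\ge\Pi^{12}+(b-C)n>\Pi^{12}+\beta T.
\]
Using $[-b,1-b]$ instead gives $A^{12}_{0,n}<\Pi^{12}-\beta T$ with the same probability bound. One of these two events implies $|A^{12}_{0,n}-w|>\beta T$.
\end{proof}

\section{Approximate Continuity}

We return to the time interval $[0,1]$. Fix $\h\in\mathcal K$, let $a\in\Xi^1(\Lambda)$, and write
\[
\QQ_\eps=\PP\Big(\,\cdot\ \Big|\ \sup_{t\le1}|X_t-h_t|_*<\eps\Big),\qquad\Delta_{s,t}=A_{s,t}-A^{\h}_{s,t}.
\]
Choose $\ell_*>0$ such that $\|\h_{s,t}\|\le\sqrt{t-s}$ for $t-s\le\ell_*$, and assume $\eps^2\le\ell_*$. At unit scale, $h$ then satisfies (\ref{hK}) with $K$ depending only on the norm. Hence the constants $c,C$ below do not depend on $\h$. Thresholds for $\eps$ may depend on $\h$, but never on $a$.

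\subsection{Single Increments}

\begin{lemma}\label{incr}
Let $I$ be admissible.

\noindent(i) There is a constant $C_*\ge1$ such that, if $|I|\le\ell_*$ and $r\ge C_*|I|^{1/2}$, then
\[
\QQ_\eps(\|\X_I\|>r)\le C\exp\Big(-c\,\frac{r^2}{|I|}\Big(1+\frac{r^2}{\eps^2}\Big)\Big).
\]
(ii) For fixed $I$ and $R>0$, and all sufficiently small $\eps$,
\[
\QQ_\eps(|\Delta_I|>R)\le\exp\Big(-\frac{cR^2}{|I|\eps^2}\Big).
\]
\end{lemma}

\begin{proof}
Pass to unit scale. The interval becomes $[s,t]$ with $\ell=t-s\le s$, by admissibility. For any division into windows, the group law gives
\begin{equation}\label{poly}
A^{\h}_{s,t}-\Pi=\sum_{k<n}A^{\h}_{t_k,t_{k+1}}.
\end{equation}

(i) We must prove that $\QQ(\|\X_{s,t}\|>r)\le Ce^{-c(r^2+r^4)/\ell}$ for $r^2\ge C_*^2\ell$. Take $n=\lceil\ell\rceil$ and $\eta=K$. Then $|\Pi|\le C\ell$ by (\ref{poly}), and $|X_{s,t}|\le C(1+\sqrt\ell)$ in the tube.

Suppose first that $r^2\ge C_3(1+\ell)$, with $C_3\ge1$ large. Then $\|\X_{s,t}\|>r$ forces $|A_{s,t}-\Pi|>cr^2\ge C_1n$. Proposition \ref{upper} bounds the probability of this by
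\[
C(1+\ell^{-d/2})\exp(C\ell-cr^4/\ell).
\]
Since $r^4/\ell\ge C_3^2(\ell+1/\ell)$, enlarging $C_3$ reduces the bound to $Ce^{-cr^4/(2\ell)}$. This suffices because $r\ge1$.

Set $C_*^2=2C_3$. In the remaining case $2C_3\ell\le r^2<C_3(1+\ell)$, we have $\ell<1$ and $r^2<2C_3$. Corollary \ref{dom}(i), together with (I) for $N=2$, gives the bound $Ce^{-cr^2/\ell}$. This suffices because $r$ is bounded.

(ii) Here $\ell=|I|T$, and $s\ge1$ for small $\eps$. Fix $L_0\ge2$ and $\eta\le1/4$. Since $\h\in\mathcal K$, for small $\eps$ we can choose windows of length $L\in[L_0,2L_0]$ on which (\ref{osc}) holds and $|A^{\h}_{t_k,t_{k+1}}|\le1$. By (\ref{poly}), $|A^{\h}_{s,t}-\Pi|\le n\le T/L_0$. If $L_0$ is large in terms of $R$, Proposition \ref{upper} applies with threshold $RT/2$ and yields
\[
\QQ(|\Delta_{s,t}|>RT)\le C\exp\Big(CT\big(L_0^{-1}+\eta^\theta\big)-\frac{cR^2T}{4|I|}\Big).
\]
Choose $L_0$ large and $\eta$ small, so that the first term in the exponent is at most half the size of the second.
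\end{proof}

\subsection{The Sharp Rate in H\"older Topology}

\begin{theorem}\label{main}
Let $\alpha\in[0,1/2)$ and $\kappa=\min(4,1/\alpha)$, with $1/0=\infty$. There are $c,C>0$, depending only on $\alpha,\Lambda,d$ and $|\cdot|_*$, with the following property. For every $\h\in\mathcal K$ and $\delta>0$ there is $\eps_0>0$ such that, for all $\eps<\eps_0$ and all $a\in\Xi^1(\Lambda)$,
\[
\exp\big(-C\delta^\kappa\eps^{2-\kappa}\big)\le\PP\Big(d_\alpha(\X,\h)>\delta\ \Big|\ \sup_{t\le1}|X_t-h_t|_*<\eps\Big)\le\exp\big(-c\delta^\kappa\eps^{2-\kappa}\big).
\]
\end{theorem}

\begin{proof}
In the tube, the group law gives
\begin{gather}
c|\Delta_{s,t}|^{1/2}-O(\sqrt\eps)\le d(\X_{s,t},\h_{s,t})\le C|\Delta_{s,t}|^{1/2}+O(\sqrt\eps),\label{dist}\\
\Delta_{s,u}=\Delta_{s,t}+\Delta_{t,u}+O(\eps).\label{chen}
\end{gather}
The error terms are deterministic and uniform in the times, and they depend on $\sup|h|$.

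\emph{Upper bound.} Since $d_\alpha$ increases with $\alpha$, we may assume $\alpha\ge1/4$. Then $\kappa=1/\alpha\in(2,4]$. Choose $\ell_0=2^{-k_0}\le\ell_*$ with $C_*\ell_0^{1/2-\alpha}\le\delta$. Consider the events
\begin{align*}
\Omega_1&=\{\|\X_I\|\le\delta|I|^\alpha\text{ for all admissible }I\text{ with }|I|\le\ell_0\},\\
\Omega_2&=\{|\Delta_I|\le\delta^2|I|^{2\alpha}\text{ for all admissible }I\text{ with }|I|\ge\ell_0\}.
\end{align*}
For $r=\delta|I|^\alpha$, the inequality $1+x^2\ge\frac12(1+x^{\kappa-2})$ gives
\[
\frac{r^2}{|I|}\Big(1+\frac{r^2}{\eps^2}\Big)\ge\tfrac12\big(\delta^2|I|^{2\alpha-1}+\delta^\kappa\eps^{2-\kappa}\big).
\]
By Lemma \ref{incr}(i),
\[
\QQ_\eps(\Omega_1^c)\le Ce^{-c\delta^\kappa\eps^{2-\kappa}}\sum_{k\ge k_0}2^ke^{-c\delta^22^{k(1-2\alpha)}},
\]
and the series converges.

The event $\Omega_2$ involves finitely many intervals. For each of them, once $\eps\le\delta\ell_0^\alpha$,
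\[
\frac{(\delta^2|I|^{2\alpha})^2}{|I|\eps^2}=\delta^\kappa\eps^{2-\kappa}\Big(\frac{\delta|I|^\alpha}{\eps}\Big)^{4-\kappa}\ge\delta^\kappa\eps^{2-\kappa}.
\]
Using Lemma \ref{incr}(ii), we conclude that for small $\eps$,
\[
\QQ_\eps(\Omega_1^c\cup\Omega_2^c)\le\exp(-c\delta^\kappa\eps^{2-\kappa}).
\]

Suppose that the path lies in the tube and in $\Omega_1\cap\Omega_2$. If $t-s\le\ell_0$, then (\ref{chain}) and the choice of $\ell_0$ give $d(\X_{s,t},\h_{s,t})\le C\delta(t-s)^\alpha$. In particular $|\Delta_{s,t}|\le C\delta^2(t-s)^{2\alpha}$ for such intervals.

If $t-s>\ell_0$, we may assume $s>0$ by continuity. Split $[s,t]$ into two end pieces of length at most $\ell_0$, and admissible intervals of length at least $\ell_0$, at most two of each length. By (\ref{chen}),
\[
|\Delta_{s,t}|\le C\delta^2(t-s)^{2\alpha}+O((k_0+1)\eps).
\]
Now (\ref{dist}) shows that $d_\alpha(\X,\h)\le C\delta$ for small $\eps$. Replacing $\delta$ by $\delta/C$ proves the upper bound.

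\emph{Lower bound for $\alpha>1/4$.} By Lemma \ref{fast} with $N=1$, there is a constant $c_2>0$ such that
\[
\QQ_\eps\big(d(\X_{0,t},\h_{0,t})\ge c_2\eps\big)\ge e^{-C\eps^2/t}
\]
whenever $t/\eps^2$ is small enough. Define $t$ by $c_2\eps=2\delta t^\alpha$. Then $\eps^2/t=C\delta^\kappa\eps^{2-\kappa}\to\infty$, and the bound follows.

\emph{Lower bound for $\alpha\le1/4$.} Put $t=\eps^2\lfloor\eps^{-2}\rfloor$. By (\ref{dist}), for a large constant $C_4$ and small $\eps$, the inequality $|\Delta_{0,t}^{12}|>C_4\delta^2$ implies $d_\alpha(\X,\h)\ge d_0(\X,\h)>\delta$. Proposition \ref{lower} with $\beta=C_4\delta^2$ gives this event probability at least $\exp(-C\delta^4\eps^{-2})$.
\end{proof}

\begin{corollary}[Stroock--Varadhan, conditional form]
Let $V_1,\dots,V_d$ be $\mathrm{Lip}^\gamma$ vector fields with $\gamma>2$, and let $\max(1/3,1/\gamma)<\alpha<1/2$. Let $a\in\Xi^1(\Lambda)$ and $\h\in\mathcal K$. Denote by $Y$ and $y$ the RDE solutions from a common initial point driven by $\X$ and $\h$. For each $\delta>0$ there is $c'>0$ such that, for all small $\eps$,
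\[
\PP\Big(|Y-y|_{\alpha\text{-H\"ol}}>\delta\ \Big|\ \sup_{t\le1}|X_t-h_t|_*<\eps\Big)\le\exp\big(-c'\eps^{2-1/\alpha}\big).
\]
If $\h$ is the lift of a Cameron--Martin path, then $y$ solves the ordinary differential equation $\dot y=V(y)\dot h$.
\end{corollary}

\begin{proof}
The solution map is continuous at $\h$ from $d_\alpha$ to the $\alpha$-H\"older norm; see \cite{Ly} and \cite[Chapter 10]{FV10}. Apply Theorem \ref{main}.
\end{proof}

\section{Counterexamples}

\subsection{Coefficients Depending on the Area}

When $a$ depends on the area, the process can make its confinement cheaper by moving to a region where it diffuses more slowly.

\begin{proposition}
There are a smooth $a\in\Xi^2(2)$ and $\rho>0$ such that
\[
\lim_{\eps\to0}\PP\Big(\sup_{t\le1}|A^{12}_{0,t}|<\rho\ \Big|\ \sup_{t\le1}|X_t|_*<\eps\Big)=0.
\]
\end{proposition}

\begin{proof}
Let $\rho<1/4$, to be chosen below. Take a smooth $\sigma:\R\to[1/2,1]$ which equals $1$ on $[-\rho,\rho]$ and $1/2$ on $[2\rho,\infty)$. Put $a(x)=\sigma((x^2)^{12})\,\mathrm{Id}$. Let $\lambda_*$ be the first Dirichlet eigenvalue of the Laplacian in the unit ball of $|\cdot|_*$.

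Until it leaves an open set, the process has a law which depends only on the values of $a$ in that set. Comparing with $a=\mathrm{Id}$ and using Corollary \ref{tube}, we get
\[
\PP\Big(\sup_{t\le1}|A^{12}_{0,t}|<\rho,\ \sup_{t\le1}|X_t|_*<\eps\Big)\le\exp\big(-(\lambda_*+o(1))\eps^{-2}\big).
\]

We now bound the probability of the tube from below. Choose $r_0>0$ so that $\|x\|<r_0$ implies $|x^1|_*<1/8$. The pure area path $t\mapsto(0,t[e_1,e_2])$ is $1/2$-H\"older. By Lemma \ref{connect} with $N=2$ and scaling, $\X$ follows this path within distance $r_0\eps$ up to time $4\rho$ with probability at least $\exp(-C_5\rho\eps^{-2})$. The constant $C_5$ does not depend on $\rho$. On this event $|X_t|_*<\eps/8$ for $t\le4\rho$, and $A^{12}_{0,4\rho}=4\rho+O(\eps^2)$.

From the point reached, run the process with constant coefficient $\frac12\mathrm{Id}$ for one unit of time. Require that its first level move by less than $7\eps/8$ and that its area increments stay below $\rho$. By Corollary \ref{tube} and Theorem \ref{main}, this has probability
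\[
\exp\Big(-\big(\tfrac{32}{49}\lambda_*+o(1)\big)\eps^{-2}\Big).
\]
On this event the $(1,2)$ coordinate remains above $3\rho-O(\eps^2)>2\rho$. The event therefore has the same probability for the coefficient $a$. Since $32/49<2/3$, for small $\eps$,
\[
\PP\Big(\sup_{t\le1}|X_t|_*<\eps\Big)\ge\exp\Big(-\big(C_5\rho+\tfrac23\lambda_*\big)\eps^{-2}\Big).
\]
It suffices to choose $\rho$ with $C_5\rho<\lambda_*/3$.
\end{proof}

\subsection{Paths of Critical Regularity}

The little $o$ in the definition of $\mathcal K$ cannot be replaced by a big $O$. In the next example, no choice of area for $h$ can serve as the conditional limit.

\begin{proposition}
There is a $1/2$-H\"older path $h$ such that, for every $a\in\Xi^1(\Lambda)$, the law of $A^{12}_{1/2,1}$ given $\sup_{t\le1}|X_t-h_t|_*<\eps$ does not converge as $\eps\to0$.
\end{proposition}

\begin{proof}
Identify the first two coordinates with $\mathbb C$, and set
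\[
r_k=2^{-k^2},\qquad f_k(t)=r_k\big(e^{i(-1)^kt/r_k^2}-1\big),\qquad g_k=\sum_{j=1}^kf_j,\qquad h=\sum_{j\ge1}f_j.
\]
Then $|h_{s,t}|\le\sum_k\min(2r_k,|t-s|/r_k)\le C|t-s|^{1/2}$. Also $|\dot g_k|\le C/r_k$ and $|h-g_k|\le Cr_{k+1}$.

Let $w_k$ be the $(1,2)$ area of $g_k$ over $[1/2,1]$. The area of $f_k$ over this interval is $(-1)^k/4+O(r_k^2)$. Integration by parts bounds the cross integrals of $f_k$ and $g_{k-1}$ by $Cr_k/r_{k-1}$. Hence $|w_k-w_{k-1}|\to1/4$.

Take $\eps_k=(r_kr_{k+1})^{1/2}$. Fix $L_0\ge2$, and divide $[1/2,1]$ into $n$ windows of length $L\eps_k^2$, with $L\in[L_0,2L_0]$. On each window, $h$ and $g_k$ oscillate by at most $CL_0r_{k+1}=o(\eps_k)$. The inscribed polygon of $g_k$ thus has area $w_k+O(nL_0^2r_{k+1}^2)=w_k+o(1)$. The inscribed polygons of $h$ and $g_k$ both have length $O(1/r_k)$. By summation by parts, their areas differ by $O(r_{k+1}/r_k)$. So the polygon of $h$ has area $w_k+o(1)$.

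Given $R>0$, choose $L_0$ large and $\eta$ small as in the proof of Lemma \ref{incr}(ii). At unit scale, (\ref{osc}) holds for large $k$. Proposition \ref{upper} then shows that
\[
\PP\Big(|A^{12}_{1/2,1}-w_k|>R\ \Big|\ \sup_{t\le1}|X_t-h_t|_*<\eps_k\Big)\longrightarrow0.
\]
Since $R$ is arbitrary and $(w_k)$ does not converge, the conditional laws have no limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL} R.~F. Bass, B.~M. Hambly and T.~J. Lyons. Extending the Wong--Zakai theorem to reversible Markov processes. \emph{J. Eur. Math. Soc.}, 4:237--269, 2002.

\bibitem{BGL} G. Ben Arous, M. Gr\u{a}dinaru and M. Ledoux. H\"older norms and the support theorem for diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:415--436, 1994.

\bibitem{CV} N. Champagnat and D. Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.}, 28, 2023. arXiv:1712.08092.

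\bibitem{CO} I. Chevyrev and M. Ogrodnik. A support and density theorem for Markovian rough paths. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1701.03002.

\bibitem{Da} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{FLS} P. Friz, T. Lyons and D. Stroock. L\'evy's area under conditioning. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:89--101, 2006.

\bibitem{FV08} P. Friz and N. Victoir. On uniformly subelliptic operators and stochastic area. \emph{Probab. Theory Related Fields}, 142:475--523, 2008. Section numbers refer to arXiv:math/0609007.

\bibitem{FV10} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{FOT} M. Fukushima, Y. \=Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 1994.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

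\bibitem{Le} A. Lejay. Stochastic differential equations driven by processes generated by divergence form operators I: a Wong--Zakai theorem. \emph{ESAIM Probab. Stat.}, 10:356--379, 2006.

\bibitem{Ly} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem{LS} T. Lyons and L. Stoica. The limits of stochastic integrals of differential forms. \emph{Ann. Probab.}, 27:1--49, 1999.

\bibitem{Nu} E. Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43:309--318, 1978.

\bibitem{SCS} L. Saloff-Coste and D.~W. Stroock. Op\'erateurs uniform\'ement sous-elliptiques sur les groupes de Lie. \emph{J. Funct. Anal.}, 98:97--121, 1991.

\bibitem{St} D.~W. Stroock. Diffusion semigroups corresponding to uniformly elliptic divergence form operators. In \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, pages 316--347. Springer, 1988.

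\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symposium}, Vol. III, pages 333--359, 1972.

\bibitem{Stu} K.-T. Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.}, 75:273--297, 1996.

\end{thebibliography}

\end{document}
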